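\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Homogeneous Tube Domains\medskip\\ and Complements of Lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We determine all tube domains in $\CC^2$ whose group of holomorphic automorphisms is transitive, with no assumption on the base or on the group. Two of them admit no transitive Lie group of automorphisms. Their bases are complements of lattices and their fundamental groups are free of infinite rank. In every dimension $n\ge2$ we show that if the boundary of the base is non-empty and contains no real-analytic arc, then the tube is homogeneous exactly when the base is the complement of a coset of a discrete subgroup of $\RR^n$.
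\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

A connected complex manifold $X$ is called homogeneous if its group $\Aut(X)$ of holomorphic automorphisms is transitive. By the work of \'E.~Cartan \cite{C2}, a bounded homogeneous domain in $\CC^2$ is equivalent to the ball or the bidisc. The complex surfaces on which some Lie group acts transitively were listed by Huckleberry and Livorni \cite{HL} for complex groups, and by Oeljeklaus and Richthofer \cite{OR} for real groups. However, a homogeneous manifold need not admit a transitive Lie group of automorphisms (see Kaup \cite{K} and Winkelmann \cite{W}), and Lie theory does not classify such manifolds even in dimension two.

We consider tube domains $D_\Omega=\Omega+i\RR^n$, where the base $\Omega$ is a domain in $\RR^n$, and ask for which bases the tube is homogeneous. Affine homogeneity of $\Omega$ is sufficient, and this has been used to construct homogeneous domains in \cite{EI}, \cite{EEI}. Automorphisms of tubes have been studied by Yang \cite{Y}, Dadok and Yang \cite{DY}, Shimizu \cite{S}, and Kruzhilin and Soldatkin \cite{KS}, under assumptions of convexity or hyperbolicity that make the automorphism group a Lie group. Without such assumptions the boundary of the base may be very irregular and the group may be infinite-dimensional. To our knowledge the question has not been settled in this generality even for $n=2$.

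In this paper we answer it completely for $n=2$ (Theorem \ref{two}). Besides the expected bases there are exactly two more, namely $\RR^2\setminus(\ZZ\times\{0\})$ and $\RR^2\setminus\ZZ^2$. The tubes over them do not occur in the lists of \cite{HL}, \cite{OR}, and their coverings are homogeneous complex surfaces realising the homotopy type of every connected countable graph. For all $n\ge2$ we answer the question for bases whose boundary contains no real-analytic arc (Theorem \ref{noarcs}). We do not classify the remaining bases for $n\ge3$, which include almost all affinely homogeneous domains.

As in \cite{EI}, we extend automorphisms across the boundary and then use the geometry of the boundary to restrict them. Here the boundary need not be a hypersurface, but it is always a union of totally real planes, and we use the group generated by the reflections in these planes. The use of groups generated by involutions to study real surfaces is familiar from the work of Moser and Webster \cite{MW}. Our examples are made homogeneous by shears, for which see \cite{RR} and, in the presence of a real structure, \cite{KW}.

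The examples are constructed in Section \ref{exa} and their automorphism groups are described in Section \ref{aut}. Section \ref{arcs} deals with bases that have no analytic arcs in the boundary, and Section \ref{plane} contains the classification in $\CC^2$.

\section{The Examples}\label{exa}

Throughout, $n\ge2$ and $z=x+iy$ with $x,y\in\RR^n$. For $b\in\RR^n$ we put $P_b:=b+i\RR^n$. For $0\le k\le n$ let
$$
\Lambda_k:=\ZZ^k\times\{0\}\subset\RR^n,\qquad D_{n,k}:=(\RR^n\setminus\Lambda_k)+i\RR^n .
$$
Set $f_j(\zeta):=\sin\pi\zeta$ for $j\le k$ and $f_j(\zeta):=\zeta$ for $j>k$. Since $\Re\sin\pi z_j=\sin\pi x_j\cosh\pi y_j$, we have
\begin{equation}\label{zero}
x\in\Lambda_k\quad\Longleftrightarrow\quad \Re f_j(z_j)=0\ \hbox{ for all } j .
\end{equation}
For $l\ne j$ consider the one-parameter group of automorphisms of $\CC^n$
$$
\phi^{lj}_t:\quad z_l\mapsto z_l+tf_j(z_j),\qquad z_m\mapsto z_m\quad(m\ne l),
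$$
with $t\in\RR$. By (\ref{zero}) it preserves each plane $P_\lambda$ with $\lambda\in\Lambda_k$, and hence it preserves $D_{n,k}$.

Let $z\in D_{n,k}$ and choose $j$ with $\Re f_j(z_j)\ne0$. The maps $\phi_t^{lj}$ do not change $z_j$, and by applying them in turn we can arrange that $x_l=1/2$ for all $l\ne j$. Now $\Re f_l(z_l)\neq0$ for any such $l$, so by means of $\phi_t^{jl}$ we can also arrange that $x_j=1/2$. An imaginary translation then takes the point to $p:=(1/2,\dots,1/2)$. Thus $D_{n,k}$ is homogeneous.

The generators of the flows just used span the real tangent space at $p$. By homogeneity, generators of one-parameter groups of automorphisms span the tangent space at every point. These groups lift to any connected covering of $D_{n,k}$, where they generate a group all of whose orbits are open. Hence every such covering is homogeneous.

For $k\ge1$ the domain $D_{n,k}$ is homotopy equivalent to a countably infinite wedge of $(n-1)$-spheres. In particular, $D_{2,1}$ is aspherical and its fundamental group is free of countably infinite rank, so it has free subgroups of every countable rank. We have obtained the following.

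\begin{theorem}\label{examples}\sl
The domains $D_{n,k}$ and all their connected coverings are homogeneous. Every connected countable graph is homotopy equivalent to a homogeneous complex surface.
\end{theorem}

\section{The Automorphism Groups of $D_{n,k}$}\label{aut}

We begin with two facts about arbitrary tubes. For $D=D_\Omega$ let $C$ be the convex hull of $\Omega$ and put $\widehat D:=D_C$.

\begin{lemma}\label{extend}\sl
Every biholomorphism $\Phi:D\to D'$ between tube domains extends to a biholomorphism $\widehat D\to\widehat{D'}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{extend}:} By Bochner's theorem \cite{B}, every holomorphic function $f$ on $D$ extends to $\widehat D$. The extension takes no new values, as one sees by extending $1/(f-c)$. Thus $\Phi$ extends to $\widehat D$. If $\ell$ is a real affine function positive on the base of $D'$, then $\Re(\ell\circ\Phi)>0$ on $D$ and hence on $\widehat D$. Therefore $\Phi(\widehat D)\subset\widehat{D'}$. The same applies to $\Phi^{-1}$, and the two extensions are mutually inverse by the identity theorem.\qed

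We identify automorphisms with their extensions. Next, let
$$
\sigma_b(z):=2b-\overline z
$$
be the antiholomorphic reflection in $P_b$. If $\Phi\in\Aut(\CC^n)$ maps $P_b$ into $P_{b'}$, then the holomorphic maps $\Phi$ and $\sigma_{b'}\circ\Phi\circ\sigma_b$ agree on $P_b$, and so
\begin{equation}\label{reflect}
\Phi\circ\sigma_b\circ\Phi^{-1}=\sigma_{b'} .
\end{equation}
Note that $\sigma_b\circ\sigma_c$ is the translation by $2(b-c)$.

Let $G_{n,k}$ be the group of all $\Phi\in\Aut(\CC^n)$ such that
$$
\Phi(-\overline z)=-\overline{\Phi(z)},\qquad \Phi(z+2\lambda)=\Phi(z)+2\lambda\quad(\lambda\in\Lambda_k).
$$
It is infinite-dimensional, since in the definition of $\phi^{lj}_t$ one may replace $f_j$ by any odd real polynomial in $f_j$. We let $GL_k(\ZZ)\ltimes\ZZ^k$ act affinely on the first $k$ coordinates.

\begin{theorem}\label{group}\sl\mbox{}

\noindent(i) $\Aut(D_{n,k})=G_{n,k}\rtimes(GL_k(\ZZ)\ltimes\ZZ^k)$.

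\noindent(ii) The domains $D_{n,0},\dots,D_{n,n}$ are pairwise non-equivalent.

\noindent(iii) If $k\ge1$, no Lie group acts transitively on $D_{n,k}$ by automorphisms. In particular, $D_{n,k}$ is not equivalent to a tube over an affinely homogeneous base.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{group}:} By Lemma \ref{extend}, a biholomorphism $\Phi:D_{n,k}\to D_{n,k'}$ is an automorphism of $\CC^n$. Hence $\Phi(P_\lambda)=P_{\tau(\lambda)}$ for a bijection $\tau:\Lambda_k\to\Lambda_{k'}$. Since $\sigma_a\sigma_b\sigma_c=\sigma_{a-b+c}$, formula (\ref{reflect}) gives
$$
\tau(a-b+c)=\tau(a)-\tau(b)+\tau(c).
$$
Thus $\tau-\tau(0)$ is an isomorphism of groups, which proves (ii). For $k=k'$ we obtain a split homomorphism $\Phi\mapsto\tau$ onto $GL_k(\ZZ)\ltimes\ZZ^k$. Its kernel consists of the automorphisms commuting with every $\sigma_\lambda$, and this is $G_{n,k}$. This proves (i).

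For (iii), suppose that $D_{n,k}=N/H$, where $N$ is a Lie group acting by automorphisms. We may take $N$ connected and simply connected, so that $\pi_1(D_{n,k})=H/H^0$. If $n\ge3$, then $H$ is connected. Hence $N/H$ is homotopy equivalent to a compact manifold, the quotient of a maximal compact subgroup of $N$ by one of $H$. This is impossible, because $H_{n-1}(D_{n,k},\ZZ)$ has infinite rank.

For $n=2$ we use the standard normaliser construction. Let $\mathfrak n,\mathfrak h$ be the Lie algebras of $N,H$. Let $\mathfrak q\subset\mathfrak n\otimes\CC$ consist of the elements whose holomorphic vector field vanishes at the base point. This is a complex subalgebra of codimension 2, and $\mathfrak q\cap\mathfrak n=\mathfrak h$. The group
$$
J:=\{g\in N:\operatorname{Ad}_g\mathfrak q=\mathfrak q\}
$$
contains $H$ and normalises $H^0$. The Lie algebra of $J/H^0$ embeds in the quotient by $\mathfrak q$ of the normaliser of $\mathfrak q$. This quotient has complex dimension at most 2, so $J^0/H^0$ is solvable.

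Let $N'$ be the commutator subgroup of $N$. The derived algebra of a linear Lie algebra is algebraic, so $\operatorname{Ad}(N')$ is the identity component of a real algebraic group. The stabiliser of $\mathfrak q$ in $\operatorname{Ad}(N')$ therefore has finitely many components. As the kernel of $\operatorname{Ad}$ is abelian, the component group of $J\cap N'$ is virtually abelian. Its image in $J/J^0$ is normal with abelian quotient. Consequently $J/H^0$ has a finite subnormal series with finite or solvable factors. It cannot contain the non-abelian free group $H/H^0$, and (iii) follows.\qed

\section{Bases with No Analytic Arcs in the Boundary}\label{arcs}

By an {\it analytic arc} we mean the image of a non-constant real-analytic map of an open interval. We now show that the examples of Section \ref{exa} are the only ones of their kind.

\begin{theorem}\label{noarcs}\sl
Let $\Omega\ne\RR^n$ be a domain in $\RR^n$, $n\ge2$, whose boundary contains no analytic arc. Then $D_\Omega$ is homogeneous if and only if $\Omega$ is affinely equivalent to $\RR^n\setminus\Lambda_k$ for some $0\le k\le n$.
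\end{theorem}

From now on $D=D_\Omega$ is homogeneous, $G:=\Aut(D)$, and $\mathfrak t$ is the real span of the vector fields $i\partial/\partial z_j$. We call a map {\it real affine} if it has the form $z\mapsto Az+c$ with $A\in GL_n(\RR)$ and $c\in\CC^n$. A biholomorphism whose differential preserves $i\RR^n$ at every point is real affine, since real-valued holomorphic functions are constant.

After a linear change of coordinates we have $C=C_0\times\RR^m$, where $C_0\subset\RR^{n-m}$ is convex and contains no line. Let $\pi$ be the projection onto the first factor. The tube $D_{C_0}$ is equivalent to a bounded domain. By Lemma \ref{extend} and Liouville's theorem, each element of $G$ induces an automorphism of $D_{C_0}$.

\begin{lemma}\label{project}\sl
We have $\pi(\Omega)=C_0$, and $G$ acts transitively on $D_{C_0}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{project}:} The group $G$ preserves the Kobayashi distance of $D_{C_0}$ and is transitive on the open subset $D_{\pi(\Omega)}$. If the complement of this subset were non-empty, the distance to the complement would be a positive constant on $D_{\pi(\Omega)}$. But it tends to zero at the relative boundary.\qed

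\noindent{\bf Proof of Theorem \ref{noarcs}:} Sufficiency is contained in Theorem \ref{examples}. Suppose that $D$ is homogeneous.

We first show that $\Omega$ is not convex. If it is, then it contains no line, since otherwise so does $\partial\Omega$. Thus $D$ is equivalent to a bounded domain and $G$ is a Lie group. Its Lie algebra is a finite-dimensional space of holomorphic vector fields that is stable under brackets with $\mathfrak t$. The coefficients of these fields are therefore exponential polynomials, and in particular entire.

Let $X$ be one of these fields, regarded as a map $\CC^n\to\CC^n$. Since $X$ is complete in $D$, its real trajectory through a point of $\partial D$ stays in $\partial D$. The real part of this trajectory is an analytic curve in $\partial\Omega$, so it is constant. Hence $\Re X=0$ on $P_b$ for all $b\in\partial\Omega$. It follows that $X\circ\sigma_b=-\overline X$, and so $X$ has the periods $2(b-b')$ with $b,b'\in\partial\Omega$. As $\partial\Omega$ is connected and lies in no hyperplane, these periods generate a dense subgroup of $\RR^n$. Thus $X$ is constant and belongs to $\mathfrak t$, which contradicts transitivity.

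Therefore $B:=\partial\Omega\cap C$ is non-empty, and $G$ preserves $B+i\RR^n$. Define
$$
Z:=\{x\in C:\ \Re\Phi\hbox{ is constant on }P_x\hbox{ for every }\Phi\in G\}.
$$
Since $B$ contains no analytic arc, $B\subset Z$. The set $Z$ is the common zero set of the maps $x\mapsto\Re\,(\partial\Phi/\partial y_j)(x+iy)$. All of these extend holomorphically in $x$ to $\widehat D$, so $Z$ is a closed real-analytic subset of $C$.

Moreover, $Z+i\RR^n$ is $G$-invariant. Indeed, if $x\in Z$ and $\Phi\in G$, then $\Phi(P_x)$ is open in some $P_{x'}$. For $\Psi\in G$ the map $\Re\Psi$ is constant on $\Phi(P_x)$, and hence on $P_{x'}$. By transitivity, either $\Omega\subset Z$ or $\Omega\cap Z=\emptyset$.

Suppose that $\Omega\subset Z$. Then $G$ consists of real affine maps, so the identity component $A$ of the affine symmetry group of $\Omega$ is transitive on $\Omega$. The orbits of one-parameter subgroups of $A$ are analytic curves, so $A$ fixes $\partial\Omega$ pointwise. The fixed set $E$ of $A$ is an affine subspace that contains $\partial\Omega$ and misses $\Omega$. Hence $\Omega$ is a component of $\RR^n\setminus E$ and $\partial\Omega=E$. Thus $E$ is a point, which is the case $k=0$.

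Suppose now that $\Omega\cap Z=\emptyset$. Then $\Omega$ is a component of $C\setminus Z$. Components and closures of semianalytic sets are semianalytic, and a semianalytic set is a locally finite union of analytic submanifolds (see \cite{BM}). Hence $B$ is discrete in $C$, and so countable. The set $\pi(B)+i\RR^{n-m}$ is $G$-invariant, so Lemma \ref{project} forces $m=n$. Thus $C=\RR^n$, $\Omega=\RR^n\setminus B$ and $G\subset\Aut(\CC^n)$.

We may assume that $0\in B$. Let $\Lambda$ be the additive group generated by $B$. The group generated by the reflections $\sigma_b$, $b\in B$, consists of the translations by $2\lambda$ and the reflections $\sigma_\lambda$, where $\lambda\in\Lambda$. By (\ref{reflect}) it is normalised by $G$. Hence $G$ preserves the union $\Lambda+i\RR^n$ of the fixed sets of the $\sigma_\lambda$. Since $\Lambda$ is countable, this union does not contain $D$, and so by transitivity it misses $D$. Therefore $B=\Lambda$. Being a discrete subgroup of $\RR^n$, it is linearly equivalent to some $\Lambda_k$.\qed

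\section{Homogeneous Tube Domains in $\CC^2$}\label{plane}

\begin{theorem}\label{two}\sl
A tube domain $D_\Omega\subset\CC^2$ is homogeneous if and only if $\Omega$ is affinely equivalent to one of the following:

\smallskip
\noindent(i) a product of two open intervals, bounded or not;

\noindent(ii) $\{x_2>x_1^2\}$ or $\{x_2<x_1^2\}$;

\noindent(iii) $\RR^2\setminus\{0\}$, $\RR^2\setminus(\ZZ\times\{0\})$ or $\RR^2\setminus\ZZ^2$.
\end{theorem}

The tubes in (i) are products of simply connected planar domains, the bases in (ii) are affinely homogeneous, and (iii) is covered by Theorem \ref{examples}. For the converse we need three propositions. In each of them $D=D_\Omega$ is a homogeneous tube in $\CC^2$. The first belongs to the classical theory of convex tubes (compare \cite{Y}, \cite{DY}, \cite{S}), and we include a short proof.

\begin{proposition}\label{bounded}\sl
If $C$ contains no line, then $\Omega$ is of type (i) or (ii).
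\end{proposition}

\begin{proposition}\label{triangular}\sl
Suppose that $\Omega$ projects onto an interval $I$ of the $x_1$-axis, and that some transitive subgroup of $G$ consists of automorphisms of $D_I\times\CC$ of the form
\begin{equation}\label{tri}
(z_1,z_2)\mapsto(\mu(z_1),\,a(z_1)z_2+b(z_1)).
\end{equation}
Then $\Omega$ is of type (i) or (ii).
\end{proposition}

\begin{proposition}\label{witharc}\sl
Suppose that $C=\RR^2$ and that $\partial\Omega$ contains an analytic arc. Then either $G$ consists of real affine maps, or, after a real linear change of coordinates, $G$ consists of maps of the form (\ref{tri}).
\end{proposition}

\noindent{\bf Proof of Theorem \ref{two}:} Let $m$ be as in Section \ref{arcs}. If $m=0$, we apply Proposition \ref{bounded}. If $m=1$, all automorphisms of $\widehat D$ have the form (\ref{tri}), and we apply Proposition \ref{triangular}. Let $m=2$ and $\Omega\ne\RR^2$. If $\partial\Omega$ contains no analytic arc, then $\Omega$ is of type (iii) by Theorem \ref{noarcs}. Otherwise, Propositions \ref{witharc} and \ref{triangular} leave only the case in which $G$ consists of real affine maps.

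In this case the identity component $A$ of the affine symmetry group of $\Omega$ is transitive on $\Omega$. If its linear part preserves a line, Proposition \ref{triangular} applies again. If the linear part is irreducible, then $A$ contains no non-zero translation. Indeed, the conjugates of such a translation would generate a dense group of translations, forcing $\Omega=\RR^2$. So $A$ is isomorphic to its linear part.

A connected irreducible subgroup of $GL_2(\RR)$ either contains $SL_2(\RR)$ or is conjugate to a non-real subgroup of $\CC^*$. In both cases it has a central element without eigenvalue 1. The corresponding element of $A$ has a unique fixed point, which is then fixed by $A$. Since $A$ has an open orbit, it contains $SL_2(\RR)$ or is conjugate to $\CC^*$. Hence $\Omega$ is a punctured plane.\qed

It remains to prove the propositions. The affine vector fields tangent to the quadric $\Re\zeta=|w|^2$ are
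\begin{equation}\label{fields}
(\alpha w+c)\frac{\partial}{\partial w}+\bigl(2(\Re\alpha)\zeta+2\overline cw+ir\bigr)\frac{\partial}{\partial\zeta},\qquad \alpha,c\in\CC,\quad r\in\RR .
\end{equation}
The change of coordinates
\begin{equation}\label{parabola}
w=z_1/\sqrt2,\qquad \zeta=z_2-z_1^2/2
\end{equation}
turns $\Re\zeta-|w|^2$ into $x_2-x_1^2$. It identifies $\mathfrak t$ with the fields (\ref{fields}) for which $\alpha=0$ and $c\in i\RR$.

\begin{lemma}\label{heis}\sl
If two fields of the form (\ref{fields}) commute and are linearly independent over $\CC$ at every point of $\{\Re\zeta>|w|^2\}$, then both have $\alpha=0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{heis}:} If one of them has $\alpha\neq0$, its $w$-component has a unique zero $w_0$. Since the fields commute, the $w$-component of the other also vanishes at $w_0$. Both are then tangent to the complex line $w=w_0$, which meets the domain.\qed

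\noindent{\bf Proof of Proposition \ref{bounded}:} The tube $D$ is equivalent to a bounded domain, and hence to the bidisc or the ball \cite{C2}.

For the bidisc, $\mathfrak t$ is a two-dimensional abelian subalgebra of $\mathfrak{sl}_2(\RR)\oplus\mathfrak{sl}_2(\RR)$, so it is spanned by one element of each summand. After a real linear change of coordinates these elements are $i\partial/\partial z_1$ and $i\partial/\partial z_2$. Then $z_j$ depends only on the $j$th coordinate of the bidisc. Hence $D$ is a product of planar domains, and $\Omega$ is of type (i).

For the ball, a non-zero element of $\mathfrak t$ has no zero in the ball. Its flow therefore has one or two fixed points on the sphere, and these are fixed by all of $\exp\mathfrak t$. Sending one of them to infinity, we identify $D$ with $\{\Re\zeta>|w|^2\}$ and $\mathfrak t$ with an algebra of fields (\ref{fields}). By Lemma \ref{heis}, $\alpha=0$ on $\mathfrak t$. Commutativity then confines $c$ to a real line through $0$, which a rotation of $w$ makes $i\RR$. Using (\ref{parabola}) we obtain a biholomorphism from $D$ onto the tube over $\{x_2>x_1^2\}$ that carries $\mathfrak t$ to $\mathfrak t$. Such a map is real affine.\qed

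\noindent{\bf Proof of Proposition \ref{triangular}:} Denote the subgroup by $G_1$, and for $s\in I$ put $\Omega_s:=\{x_2:(s,x_2)\in\Omega\}$. If one slice $\Omega_s$ equals $\RR$, then all do by transitivity, and $\Omega=I\times\RR$. Assume that no slice equals $\RR$.

For fixed $z_1$, the map $z_2\mapsto a(z_1)z_2+b(z_1)$ takes the tube over one slice onto the tube over another. A vertical line missing the first tube goes to a real line missing the second, which must also be vertical. So $a$ is real-valued, and hence constant.

The elements of $G_1$ with $\mu(s)=s$ act transitively on $\Omega_s$ by affine maps. The affine symmetry group of $\Omega_s$ is therefore closed and uncountable, and it contains a non-trivial one-parameter subgroup. This subgroup fixes each point of the nowhere dense set $\partial\Omega_s$, so $\partial\Omega_s$ is a single point $h(s)$. The graph of $h$ is a Borel set, so $h$ is measurable. Put $H(z_1):=h(x_1)$. For every element of $G_1$ we have
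\begin{equation}\label{cocycle}
H\circ\mu=aH+\Re b .
\end{equation}
Fix $s\in I$. There are two points of $\Omega_s$ on the same side of $h(s)$, at distances 2 and 1 from it. Hence there is $\Phi_0\in G_1$ with $\mu_0(s)=s$ and $a_0=1/2$.

Suppose first that $I\ne\RR$ or that $\mu_0$ is the identity. Then $\mu_0$ is conjugate to a rotation of a disc or of the plane. The series
$$
\beta:=\sum_{j\ge1}2^{1-j}\,b_0\circ\mu_0^{-j}
$$
therefore converges locally uniformly on $D_I$, and $\beta\circ\mu_0=\beta/2+b_0$. The function $K:=H-\Re\beta$ satisfies $K\circ\mu_0=K/2$. By Poincar\'e recurrence on relatively compact invariant discs, $K=0$ almost everywhere. The harmonic function $\Re\beta$ is then invariant under imaginary translations, so it is an affine function of $x_1$.

After subtracting this function from $x_2$, we have $H=0$ almost everywhere. Formula (\ref{cocycle}) now gives $\Re b\equiv0$ for all elements of $G_1$. Thus the zero set of $H$ is invariant, and $H\equiv0$ by transitivity.

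Suppose next that $I=\RR$ and $\mu_0(z_1)=s+\kappa(z_1-s)$ with $\kappa\ne1$. For each $q\in\CC$ there is a conjugate $\Phi_q'$ of $\Phi_0$ in $G_1$ with $\mu(z_1)=q+\kappa(z_1-q)$ and $a=1/2$. For $\Phi_q'\circ\Phi_0^{-1}$ we have $a=1$, and $\mu$ is the translation by $(1-\kappa)(q-s)$. By (\ref{cocycle}), $H(z_1+c)-H(z_1)$ is harmonic for every $c\in\RR$. That is,
$$
h(x_1+c)-h(x_1)=u(c)x_1+v(c).
$$
The function $u$ is additive and measurable, hence linear. After subtracting a multiple of $x_1^2$ from $h$ we get $u=0$, and then $h-h(0)$ is additive and measurable. So $h$ is a polynomial of degree at most 2.

In both cases the connected set $\Omega$ misses the graph of the polynomial $h$, so it lies on one side of this graph. Since $\partial\Omega_s=\{h(s)\}$ for all $s\in I$, it is the whole of that side in $I\times\RR$. This gives type (i) if $h$ is affine and type (ii) otherwise.\qed

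\noindent{\bf Proof of Proposition \ref{witharc}:} Here $G\subset\Aut(\CC^2)$, and $G$ preserves $\partial\Omega+i\RR^2$. Let $\Gamma\subset\partial\Omega$ be an embedded analytic arc and put $M:=\Gamma+i\RR^2$. For $\Phi\in G$ the map $\Re\Phi|_M$ takes values in the nowhere dense set $\partial\Omega$, so its rank is at most 1. Since $\Phi(M)$ has dimension 3, the rank is exactly 1, and
\begin{equation}\label{tangent}
\hbox{every field in $\mathfrak t$ is tangent to $\Phi(M)$.}
\end{equation}

\noindent{\it Case 1: every analytic arc in $\partial\Omega$ is straight.} Let $\mathcal L$ be the set of lines that contain a non-trivial segment of $\partial\Omega$. Take $\ell\in\mathcal L$, and let $\Gamma$ be such a segment in $\ell$. By (\ref{tangent}), $\Phi(M)$ is locally a tube over an analytic arc of $\partial\Omega$, that is, over a segment. By analyticity,
$$
\Phi(\ell+i\RR^2)\subset\ell'+i\RR^2\quad\hbox{for some }\ell'\in\mathcal L .
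$$
Thus the tube over the union of the lines in $\mathcal L$ is $G$-invariant. Every line meets $\Omega$, because $\Omega$ is connected and $C=\RR^2$. Hence this union contains $\Omega$.

For each compact interval $J$ with distinct rational endpoints, the set $\{s:\{s\}\times J\subset\partial\Omega\}$ is closed and nowhere dense. So the union of the vertical lines in $\mathcal L$ is meagre, and the same holds for any other fixed direction. By Baire's theorem, $\mathcal L$ contains lines of infinitely many directions.

Let $v,v'\in\RR^2$ be direction vectors of $\ell,\ell'$. Since $\Phi$ preserves complex tangent spaces, $d\Phi(v)\in\CC v'$ on $\ell+i\RR^2$, and therefore on all of $\CC^2$. Applying this to three different directions gives $d\Phi=fT$, where $T\in GL_2(\RR)$ is constant and $f$ is a holomorphic function. The symmetry of second derivatives makes $f$ constant. Finally, $f$ is real, since $fT$ maps $\RR v+i\RR^2$ onto $\RR v'+i\RR^2$. Thus $\Phi$ is real affine.

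\medskip
\noindent{\it Case 2: $\Gamma$ can be chosen with nowhere vanishing curvature.} Then $M$ is Levi non-degenerate. Let $\mathfrak g$ be the real span of the algebras $\Phi_*\mathfrak t$, $\Phi\in G$. Each of these algebras consists of complete vector fields on $\CC^2$, and they are tangent to $M$ by (\ref{tangent}). We need the following lemma.

\begin{lemma}\label{three}\sl
$\dim\mathfrak g\le3$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{three}:} By \'E.~Cartan \cite{C1}, a germ of a real-analytic Levi non-degenerate hypersurface in $\CC^2$ either has at most three independent infinitesimal automorphisms or is spherical. For the sphere, all local infinitesimal automorphisms are projective. So we may assume that $M$ is spherical.

By the theorem of Dadok and Yang \cite{DY}, the base of a spherical tube hypersurface in $\CC^2$ is locally affinely equivalent to a piece of one of the four curves below. Beside each curve we give a locally biholomorphic map $F:\CC^2\to\CC\mathbb P^2$ that sends the tube over it into a non-degenerate real hyperquadric.
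$$
\begin{array}{lll}
\hbox{curve}&F&\CC\mathbb P^2\setminus F(\CC^2)\\[2pt]
x_2=x_1^2&[1:z_1/\sqrt2:z_2-z_1^2/2]&\hbox{one line}\\
x_2=e^{x_1}&[1:e^{z_1/2}:z_2]&\hbox{two lines}\\
\cos x_2=e^{x_1}&[e^{z_1/2}:e^{iz_2/2}:e^{-iz_2/2}]&\hbox{three lines}\\
e^{x_1}+e^{x_2}=1\quad&[1:e^{z_1/2}:e^{z_2/2}]&\hbox{three lines}
\end{array}
$$
A field $X\in\Phi_*\mathfrak t$ is $F$-related to a projective vector field $Y$ near a point of $M$, and hence everywhere. Since $X$ is complete, the flow of $Y$ preserves $F(\CC^2)$. So $Y$ is tangent to each omitted line.

In the last two cases $Y$ is diagonal, so $X$ is constant. A constant field tangent to $M$ lies in $\mathfrak t$. In the first two cases we write $F=[1:w:\zeta]$, and $Y$ has the form (\ref{fields}). In the second case $c=0$, because $Y$ is tangent to $w=0$. In the first case $\alpha=0$, by Lemma \ref{heis} applied to a basis of $\Phi_*\mathfrak t$. In every case $X$ lies in a space of dimension at most 3 that does not depend on $\Phi$.\qed

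We return to Case 2. If $\mathfrak g=\mathfrak t$, then $G$ consists of real affine maps. Otherwise $\mathfrak g=\mathfrak t+\mathfrak t'$ for some $\mathfrak t'=\Phi_*\mathfrak t$, and $\mathfrak t\cap\mathfrak t'$ is one-dimensional. Let $\mathfrak z$ be the set of elements of $\mathfrak g$ that commute with all of $\mathfrak g$. It contains $\mathfrak t\cap\mathfrak t'$. Its elements are constant and tangent to $M$, so $\mathfrak z\subset\mathfrak t$. If $\mathfrak z=\mathfrak t$, then all fields in $\mathfrak g$ are constant and $\mathfrak g=\mathfrak t$, contrary to our assumption.

Hence $\mathfrak z$ is one-dimensional, and after a real linear change of coordinates it is spanned by $i\partial/\partial z_2$. Since $G$ preserves $\mathfrak z$, it permutes the complex lines $z_1=\hbox{const}$. Its elements therefore have the form (\ref{tri}). This completes the proof of Proposition \ref{witharc}, and with it the proof of Theorem \ref{two}.\qed

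\begin{remark}\rm
Up to biholomorphism there are exactly eight homogeneous tube domains in $\CC^2$. Four are pseudoconvex: $\CC^2$, the product of a disc with $\CC$, the bidisc and the ball. One is contractible but not pseudoconvex, namely $\{\Re\zeta<|w|^2\}$. The remaining three, $D_{2,0}$, $D_{2,1}$ and $D_{2,2}$, are not simply connected and are distinguished by Theorem \ref{group}. Only $D_{2,1}$ and $D_{2,2}$ admit no transitive Lie group of automorphisms.
\end{remark}

\end{document}
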